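# Tight flip bounds for labelled and unlabelled pseudo-triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $O(n\log n)$ exchanging flips transform any edge-labelled pointed pseudo-triangulation of $n$ points into any other with the same labels. This improves the $O(n^2)$ bound of Bose and Verdonschot and is optimal. When insertion and deletion flips are allowed, the labelled flip graph of every point set with $k$ interior points has diameter $\Theta(D+n\log n/\log(k+2))$, where $D$ is the unlabelled diameter. Finally, we show that $\Omega(n\log n)$ flips can be necessary even without labels.

## 1. Introduction

Let $P$ be a set of $n\ge4$ points in the plane, no three collinear. Let $H$ be its set of $h$ hull vertices, $I$ its set of $k=n-h$ interior points, and $c$ its number of convex layers. Logarithms are binary.

A *pseudo-triangle* is a simple polygon with exactly three convex angles. A *pseudo-triangulation* of $P$ subdivides the convex hull into pseudo-triangles and has vertex set $P$. A vertex of a plane straight-line graph is *pointed* if it has an incident angle larger than $\pi$. A graph is pointed if all its vertices are. We abbreviate "pointed pseudo-triangulation" to *ppt*.

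A *flip* deletes, inserts or exchanges one edge, as specified in Section 2. In a *labelled* pseudo-triangulation, the internal edges carry distinct labels from $\{1,\dots,M\}$, where $M=n+2k-3$. Unused labels are *free*; a ppt has exactly $k$ of them. An exchanging flip passes the label to the new edge, a deletion frees it, and an insertion uses any free label.

We study three flip-graph diameters:

- $L_{\mathrm p}(P)$, for labelled ppts with a fixed set of used labels, under exchanging flips;
- $L(P)$, for all labelled pseudo-triangulations, under all three kinds of flip;
- $D(P)$, for all unlabelled pseudo-triangulations, under all three kinds of flip.

### Previous results

Bose and Verdonschot [6] proved
$$L_{\mathrm p}(P)=O(n^2),\qquad L(P)=O(n\log c+h\log h).$$
Their lower bound for both is $\Omega(n\log n)$ for points in convex position, which is due to Bose, Lubiw, Pathak and Verdonschot [5].

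Without labels, Bereg [4] proved that $O(n\log n)$ exchanging flips connect any two ppts. Aichholzer et al. proved $D(P)=O(n\log n)$ [2] and later $D(P)=O(n\log(c+1))$ [3]. The survey [10] records that only the trivial lower bound $\Omega(n)$ was known for the unlabelled problems; see also [7]. To my knowledge, none of these bounds has since been improved.

### New results

**Theorem 1.** For every $P$, we have $L_{\mathrm p}(P)=O(n\log n)$. Hence the worst-case diameter is $\Theta(n\log n)$.

**Theorem 2.** For every $P$, with absolute implied constants,
$$L(P)=\Theta\!\left(D(P)+\frac{n\log n}{\log(k+2)}\right).$$

**Theorem 3.** There are constants $\alpha>0$ and $c_0$ with the following property. For all $h\ge3$ and $c_0\le c\le k$, there is a set with $h$ hull vertices, $k$ interior points and at most $c$ convex layers that has two unlabelled ppts at flip distance at least $\alpha k\log c-2n$. This holds even if all three kinds of flip are allowed.

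Taking $h=3$ and $c=k$ shows that the unlabelled $O(n\log n)$ bounds of [2, 4] are optimal. It also shows that Theorem 1 is optimal even for triangular hulls.

**Corollary 4.** For every $P$,
$$L(P)=O\!\left(k\log(c+1)+\frac{n\log n}{\log(k+2)}\right).$$
For all $h\ge3$ and $2\le c\le k$, this bound is attained up to a constant factor by some set with these values of $h,k$ and at most $c$ layers.

For example, with two layers and $k\approx\sqrt n$, the bound of [6] is $O(n\log n)$, whereas the true diameter is $\Theta(n)$.

## 2. Preliminaries

We use the following standard facts [9, Section 2], [10, Sections 2–3].

**(F1)** A plane graph on $n$ points with $\nu$ non-pointed vertices has at most $2n-3+\nu$ edges. Equality holds exactly for pseudo-triangulations. Every pointed plane graph extends to a ppt.

**(F2)** Each internal edge $e$ of a pseudo-triangulation $T$ has exactly one flip, determined by its two incident faces. If removing $e$ turns a non-pointed endpoint into a pointed one, then $T-e$ is a pseudo-triangulation (a *deletion*). Otherwise there is a unique $e'\ne e$ such that $T-e+e'$ is a pseudo-triangulation (an *exchange*). An exchange changes only these two faces and preserves the set of pointed vertices.

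**(F3)** *Insertions* are the inverses of deletions. For each pointed interior vertex $p$, exactly one insertion makes $p$ non-pointed. It adds an edge at $p$ and changes the status of no other vertex.

We also use the unlabelled upper bounds of [3, 4] stated above, and the theorem of Kettner et al. [8] that every point set has a ppt of maximum degree at most five.

**Lemma 5.** Suppose an exchanging flip of $T$ replaces $e$ by $e'$. If an endpoint $p$ of $e$ is a hull vertex or is non-pointed, then $e'$ is not incident to $p$.

*Proof.* Otherwise $T+e'$ is plane. Adding an edge cannot change the status of $p$. Every other vertex has the same edges in $T+e'$ as it has in $T$ or in $T-e+e'$. So $T+e'$ has the same non-pointed vertices as $T$, contradicting (F1). ∎

### The cost of a permutation

Renaming labels is an automorphism of either labelled flip graph. For a labelled pseudo-triangulation $X$ and a permutation $\sigma$ of the labels, define the *cost*
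$$\|\sigma\|_X=d(X,\sigma X),$$
where $d$ is flip distance. The triangle inequality gives
$$\|\sigma\tau\|_X\le\|\sigma\|_X+\|\tau\|_X,\qquad \|\sigma\|_X\le 2d(X,Y)+\|\sigma\|_Y. \tag{1}$$
By induction, for any flip sequence $X_0,\dots,X_t$,
$$\|\sigma_0\sigma_1\cdots\sigma_t\|_{X_0}\le 2t+\sum_i\|\sigma_i\|_{X_i}. \tag{2}$$
For transpositions, the identity $(a\,a'')=(a\,a')(a'\,a'')(a\,a')$ gives
$$\|(a_0\,a_r)\|_X\le 2\sum_{i=1}^r\|(a_{i-1}\,a_i)\|_X. \tag{3}$$

### Swapping labels at a vertex

The next lemma extends two degree-two operations of [6] to arbitrary degree.

**Lemma 6.** Let $p$ be an interior vertex of degree $\delta$ in a labelled ppt $T$.

(a) Any two labels at $p$ can be transposed using at most $6\delta$ exchanging flips.

(b) Any label at $p$ can be transposed with any free label using at most $2\delta$ flips.

*Proof.* Let $g$ be the edge given by (F3) for $p$. The edges of $T$ at $p$ span a cone of angle less than $\pi$. This cone contains the direction opposite to $g$ in its interior. The line through $g$ therefore splits these edges into two nonempty classes. If $e$ and $f$ are in different classes, then $e,f,g$ alone make $p$ non-pointed.

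Fix such $e,f$. Starting from $T+g$, flip the other $\delta-2$ edges at $p$ one after another. Each flip is an exchange, because $e,f,g$ keep $p$ non-pointed and all other vertices are pointed. By Lemma 5, no new edge is incident to $p$.

Now omit $g$ from every graph in this sequence. The resulting graphs are plane and pointed and have $2n-3$ edges, so they are ppts. Thus $\delta-2$ exchanging flips take $T$ to a ppt $T'$ in which $p$ has only the edges $e,f$. Moreover, deleting any one of $e,f,g$ from $T'+g$ gives a ppt, by (F1).

In $T'$, the exchanges $e\to g$, $f\to e$, $g\to f$ transpose the labels of $e$ and $f$. By (1), this transposition costs at most $2(\delta-2)+3<2\delta$ in $T$. Two labels in the same class need three such transpositions, through a label in the other class. This proves (a).

For (b), let $e$ carry the given label and choose $f$ in the other class. In $T'$, insert $g$ with the free label, delete $e$, and exchange $g\to e$. Apply (1) again. ∎

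### Attaching the hull vertices

A *lobe* with *port* $q\in I$ is a convex polygon $qx_1\dots x_t$, with all $x_i\in H$, that contains no other point of $P$. We allow $t=1$, when the lobe is a segment. If a ppt contains a triangulated lobe, the diagonals of the lobe flip as in any convex polygon.

**Lemma 7.** Let $I'\subseteq I$ with $|I'|\ge2$, let $H'\subseteq H$, and let $B$ be a pointed plane graph on $I'$. There is a partition of $H'$ into possibly empty sets $H_q$, $q\in I'$, with the following properties.

(a) Each $H_q\cup\{q\}$ is in convex position. The convex hulls $K_q$ of these sets are pairwise disjoint, and $K_q$ meets $\operatorname{conv}I'$ only in $q$.

(b) The union of $B$ with arbitrary triangulations of the $K_q$ is plane and pointed.

(c) If $I'=I$, $H'=H$ and $B$ has $2k-3$ edges, then adding the hull edges gives a ppt. Each of its internal edges is incident to an interior point or is a diagonal of a lobe $K_q$.

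*Proof.* Let $W_q$ be the set of points $z\neq q$ such that $I'\setminus\{q\}$ lies strictly to the left of the directed line from $z$ to $q$. It is an intersection of open half-planes bounded by lines through $q$, so $W_q\cup\{q\}$ is convex. The sets $W_q$ are pairwise disjoint and avoid $\operatorname{conv}I'$.

Each $x\in H'$ lies in exactly one $W_q$, given by a tangent from $x$ to $\operatorname{conv}I'$. Put $H_q=H'\cap W_q$. Then $K_q\subseteq W_q\cup\{q\}$.

Suppose $H_q\ne\emptyset$. Since $H_q$ subtends an angle less than $\pi$ at $q$, some $x\in H_q$ has the rest of $H_q$ to the left of the line from $x$ to $q$. The set $I'\setminus\{q\}$ lies to the left of that line as well. So $q$ is an extreme point of $I'\cup H_q$, and it stays pointed. Points of $H$ are always extreme and pointed. This proves (a) and (b).

For (c), the diagonals of $K_q$ and its sides at $q$ are together $|H_q|$ internal edges. With $B$ and the hull edges, this accounts for $h+(2k-3)+h=2n-3$ edges. By (F1), the graph is a ppt and has no further edges. ∎

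## 3. Proof of Theorem 1

We construct a ppt in which every transposition costs $O(\log n)$. By Lemma 6 and (3), labels can travel along a path of interior vertices at a cost proportional to its degree sum. The following construction, related to the partition-and-prune method of [8], provides paths with small degree sums.

**Lemma 8.** Every set of $m\ge2$ points has a pointed plane graph $B$ with $2m-3$ edges and a rooted spanning tree of $B$ with the following property. Every tree path from the root has at most $1+\log m$ vertices, and their degrees in $B$ sum to at most $10(1+\log m)$.

*Proof.* For a set $S$ and an extreme point $v$ of $S$, we define a graph $B(S,v)$ and a spanning tree rooted at $v$. If $|S|\le2$, take the complete graph.

Otherwise, list the other points as $s_1,\dots,s_{|S|-1}$ in angular order around $v$. Put $j=\lfloor|S|/2\rfloor$, and split them into $S_1=\{s_1,\dots,s_j\}$ and $S_2=\{s_{j+1},\dots,s_{|S|-1}\}$. Both parts are nonempty and have size at most $|S|/2$. Form
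$$B(S_1,s_j)\ \cup\ B(S_2,s_{j+1})\ \cup\ \{vs_j,\ vs_{j+1}\},$$
and make $s_j$ and $s_{j+1}$ the children of $v$.

The two parts lie in convex cones that meet only at $v$. Also, $S_1\setminus\{s_j\}$ lies strictly on one side of the line $vs_j$, and likewise for $S_2$ and $vs_{j+1}$. So the recursive calls are valid and the graph is plane and pointed. Extend it to a ppt $B(S,v)$ of $S$.

Say that $v$ *owns* the edges of $B(S,v)$ that do not come from a recursive call. It owns at most
$$(2|S|-3)-(2|S_1|-3)-(2|S_2|-3)=5$$
edges, and at most one in the base cases.

An edge incident to a vertex $q$ is owned by $q$ or by an ancestor of $q$. Hence a root path with $\ell$ vertices is incident to at most $5\ell$ edges, and its degree sum is at most $10\ell$. Subtree sizes at least halve at each step, so $\ell\le1+\log m$. ∎

**Proposition 9.** Every $P$ has a ppt $T^*$ in which any two used labels can be transposed by $O(\log n)$ exchanging flips.

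*Proof.* Call a triangulation of a convex polygon *balanced* if its dual tree has diameter $O(\log n)$. Repeated halving gives such a triangulation, even with one ear prescribed. We first observe:

> $(*)$ Suppose a lobe $qx_1\dots x_t$ has a balanced triangulation containing the triangle $qx_1x_t$. Then the label of any diagonal $e$ can be transposed with any label at $q$ at cost $O(\log n+\deg q)$.

Indeed, follow the dual path from $qx_1x_t$ across $e$, and flip the $O(\log n)$ diagonals it crosses, in order. Each new edge is incident to $q$. Now apply Lemma 6(a) and (1).

*Case $k\ge2$.* Apply Lemma 8 to $I$. Then apply Lemma 7(c), triangulating the lobes as in $(*)$. This raises each interior degree by at most two.

Fix an edge $e_0$ at the root, and let $e$ be an edge at an interior vertex $q$. Consider the sequence consisting of $e$, the tree edges from $q$ to the root, and $e_0$. Consecutive edges share a vertex of the root path, whose degree sum is $O(\log n)$. By Lemma 6(a) and (3), transposing the labels of $e$ and $e_0$ costs $O(\log n)$.

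Every other internal edge is a diagonal of a lobe, whose port has degree $O(\log n)$. So $(*)$ and (3) give the same bound for these edges. A final application of (3), through $e_0$, handles arbitrary pairs.

*Case $k=1$.* Take a balanced triangulation of the hull polygon. Join the interior point $q$ to two corners of the triangle containing it. This gives a ppt.

Any diagonal $e$ is equal to, or lies beyond, some side $xy$ of that triangle. After at most one flip, $q$ is joined to $x$ and $y$ and still carries the same two labels. The triangle $qxy$ and the part of the hull polygon beyond $xy$ then form a lobe with diagonal $e$. By $(*)$ and (1), the label of $e$ can be transposed with either label at $q$ at cost $O(\log n)$. Lemma 6(a) and (3) finish this case.

*Case $k=0$.* Take a balanced triangulation. Two diagonals on a common triangle can be transposed by the usual five flips in a convex pentagon [5]. Apply (3) along a dual path. ∎

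To prove Theorem 1, take both labelled ppts to $T^*$ with $O(n\log n)$ exchanging flips [4]. The two resulting labellings differ by a product of fewer than $2n$ transpositions. Each costs $O(\log n)$ by Proposition 9. ∎

## 4. The upper bound in Theorem 2

All three kinds of flip are now allowed. Write $D=D(P)$. Any two labelled pseudo-triangulations can be brought to the same underlying ppt, of our choice, with at most $2D$ flips. It remains to bound the cost of an arbitrary permutation of $\{1,\dots,M\}$.

If $k<384$, use $T^*$. By Proposition 9, Lemma 6(b) and (3), every transposition costs $O(\log n)$, including those that involve free labels. This gives the claimed bound, so assume $k\ge384$.

We will use the standard fact that every permutation is a product of two involutions, each of which moves only elements moved by the permutation.

### Tapes

We use the indexed fans of [6] as tapes. Consider a lobe $qx_1\dots x_t$ with $t\ge3$. For $2\le i\le t-1$, its *state $i$* is the triangulation with diagonals
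$$x_1x_a\ \ (3\le a\le i),\qquad qx_i,\qquad x_bx_t\ \ (i\le b\le t-2).$$
The two flips $x_ix_t\to qx_{i+1}$ and $qx_i\to x_1x_{i+1}$ lead from state $i$ to state $i+1$.

As the states are traversed, each of the $t-2$ labels appears in turn on the diagonal at $q$. We regard the label on $qx_i$ in state $i$ as the content of *cell $i$*. The lobe is thus a *tape* with $t-2$ cells, whose head moves one cell in either direction with two flips. The tape is *rewound* in state 2.

The degree of $q$ is the same in all states. By Lemma 6(b), the content of the cell under the head can be swapped with any free label at cost $O(\deg q)$.

**Lemma 10.** In any labelled pseudo-triangulation, a permutation that moves $O(k)$ labels costs $O(D+n)$.

*Proof.* Apply Lemma 7(c) to a ppt of $I$ with maximum degree at most five [8], with all tapes rewound. By (1), it suffices to prove the bound $O(n)$ for labellings of this ppt.

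Run every tape to its end. This takes $O(n)$ flips, and each used label is at some moment on an edge at an interior vertex of degree at most eight. By (2) and Lemma 6(b), any product of disjoint transpositions, each pairing a used label with a free label, costs $O(n)$.

A product of at most $k$ disjoint transpositions of used labels is a composition of three such products. To see this, write $(a_i\,b_i)=(a_i\,f_i)(b_i\,f_i)(a_i\,f_i)$ with distinct free labels $f_i$. Transposing two free labels costs nothing. So every involution moving $O(k)$ labels costs $O(n)$, and the lemma follows. ∎

If $k>n/6$, then $M=O(k)$ and we are done. Assume from now on that $384\le k\le n/6$.

**Lemma 11.** There is a ppt $T^\#$ with pairwise disjoint rewound tapes such that:

- each tape has at most $4n/k$ cells;
- there are at least $n/2$ cells in total;
- at most $4k$ internal edges are not tape diagonals;
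- the degrees of the ports sum to at most $9k$.

*Proof.* Choose $j$ with $k/4<2^j\le k/2$. Apply $j$ rounds of ham-sandwich cuts, each splitting both the points of $I$ and the points of $H$ in a part as evenly as possible. The resulting parts have disjoint convex hulls. Each contains at least two points of $I$ and at most $4n/k+1$ points of $H$.

Apply Lemma 7(a,b) in each part, with $B$ edgeless and all tapes rewound. Extend the union to a ppt. The first property is immediate.

There are at most $k$ lobes, so there are at least $h-2k=n-3k\ge n/2$ cells. A ppt has $h+2k-3$ internal edges, so at most $4k$ of them are not tape diagonals. These edges contribute at most $8k$ to the port degrees. Tape diagonals contribute one per port. ∎

Fix a labelling $Y$ of $T^\#$ and a permutation $\sigma$. At most $5k$ labels are not on tapes, including the free ones. Choose a permutation $\sigma'$ that agrees with $\sigma$ on these labels and moves at most $10k$ labels. Lemma 10 applies to $\sigma'$, and $(\sigma')^{-1}\sigma$ moves only tape labels. The next lemma therefore completes the upper bound.

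**Lemma 12.** Every permutation of the tape labels of $Y$ costs $O(n\log n/\log k)$.

*Proof.* We implement radix sort. Choose powers of two $s$ and $r$ with
$$4n/k\le s<8n/k,\qquad k/384<r\le k/192.$$
Then $r,s\ge2$, $\log r=\Theta(\log k)$, and $n/96<rs<n/24$.

Concatenate whole tapes greedily into *rows* of between $s$ and $3s$ cells. This is only bookkeeping and needs no flips. There are at least $n/(6s)>k/48\ge4r$ rows. Divide them into four *banks* of at least $r$ rows each.

The contents of two cells under the heads of different rows can be swapped by three applications of Lemma 6(b). A *pass* consists of $O(n)$ head moves and $O(1)$ swaps per cell, and ends with all tapes rewound. By Lemma 11, a pass costs
$$O\Big(n+\frac{4n}{k}\sum_{\text{ports }q}\deg q\Big)=O(n).$$

It suffices to handle involutions. Group the transpositions of an involution by the banks containing their two labels, and split each group into batches of at most $rs/2$ transpositions. There are $O(1)$ batches. By (1), it suffices to bound $\|\tau\|_Y$ for one batch $\tau=(a_0\,b_0)(a_1\,b_1)\cdots$, whose labels lie in at most two banks.

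Give $a_i$ the key $2i$ and $b_i$ the key $2i+1$. Keys have $\log(rs)$ bits. Cover the bit positions by $\lceil\log(rs)/\log r\rceil$ windows of $\log r$ consecutive bits, ordered from least to most significant. The last window may overlap its predecessor. In each of two banks containing no keyed label, select $r$ rows and number them $0,\dots,r-1$. Call these two sets of rows *arrays*.

Make one pass per window. The first pass has the original banks as source and one array as target. Later passes alternate between the arrays. Read the source rows in order. On meeting a keyed label, swap it into the next unused cell of the target row numbered by the current window of its key. Keys are distinct, so at most $s$ of them have any given window value, and no row overflows.

This is a stable least-significant-digit radix sort. It ends in a labelled ppt $Z$ in which the keyed labels appear in key order, and
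$$d(Y,Z)=O(n\log n/\log k).$$

Since $s\ge2$, the keys $2i$ and $2i+1$ agree in the last window. So in $Z$ the labels $a_i$ and $b_i$ occupy consecutive cells of one row. One more pass transposes every such pair: swap $a_i$ with a free label $f$, advance, swap $b_i$ with the now free $a_i$, step back, and swap $f$ with $b_i$. Hence $\|\tau\|_Z=O(n)$, and (1) gives the claim. ∎

## 5. The lower bound in Theorem 2

Clearly $L(P)\ge D(P)$. Also $L(P)=\Omega(n)$, because changing every label of a triangulation requires removing every internal edge. For the remaining term we adapt the encoding method of Sleator, Tarjan and Thurston [11], which was used for convex polygons in [5].

**Lemma 13.** At most $(k+2)^{4n+6t}$ labelled pseudo-triangulations lie within distance $t$ of a given one.

*Proof.* Represent a labelled pseudo-triangulation by at most $2n$ *tokens*. There is one token for each face, recording the polygon and its edge labels. One further token, the *pool*, records the set of free labels.

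An exchange consumes two faces and creates two. A deletion consumes two faces and the pool, and creates one face and a new pool. An insertion does the reverse. So a flip creates at most three tokens, and it can be performed whenever the tokens it consumes are present.

A face has at most $k+3$ edges, since its reflex vertices are interior points. At most $k^2$ labelled insertions are available at any time, by (F3). At most $3k$ deletions are available: each non-pointed vertex has three edges that already make it non-pointed, and only removing one of those can make it pointed. Hence each token can be consumed by at most
$$(k+3)+k^2+3k=(k+2)^2-1$$
of the currently available flips.

Consider a sequence of at most $t$ flips. Give the initial tokens level 0. Give each flip, and the tokens it creates, level one more than the largest level among the tokens it consumes. If a flip is immediately followed by one of smaller level, the second consumes nothing created by the first, so the two commute. We may therefore sort the flips by level without changing the outcome.

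After level $i$ is complete, all flips of level $i+1$ are available. They consume disjoint sets of tokens, and each consumes a token of level $i$. For each token of level $i$, in a fixed canonical order, record which available flip consumes it at level $i+1$, or record "none". This is one of at most $(k+2)^2$ symbols.

Doing this for $i=0,1,\dots$ gives a word of length at most $2n+3t$, which we pad with "none". The word can be decoded level by level, so it determines the outcome. ∎

A single triangulation has $M!\ge(n-3)!$ labellings. Therefore
$$4n+6L(P)\ge\frac{\log((n-3)!)}{\log(k+2)}.$$
Since $n=O(L(P))$, this gives $L(P)=\Omega(n\log n/\log(k+2))$. Theorem 2 follows. ∎

## 6. Proof of Theorem 3

We show that turning nearly horizontal edges into nearly vertical ones requires linearly many edges at each of logarithmically many scales of slope. Ackerman et al. [1] used a multiscale horizontal-to-vertical argument for rectangulations of bit-reversal sets. Our point set and local argument are different.

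### A local obstruction

Put $\varepsilon=10^{-4}$. An edge with difference vector $(x,y)$ is *flat* if $|y|<\varepsilon|x|$, *steep* if $|x|<\varepsilon|y|$, and *oblique* otherwise.

**Lemma 14.** Suppose $P$ contains the origin $o$ and satisfies:

(i) $|p_x-q_x|\,|p_y-q_y|>1/2$ for all distinct $p,q\in P$;

(ii) each open quadrant contains three points $u\in P$ with $|u_x|+|u_y|<5$ such that the open axis-parallel rectangle spanned by $o$ and $u$ contains no point of $P$.

If a pseudo-triangulation $T$ of $P$ has both a flat and a steep edge at $o$, then $T$ has an oblique edge with an endpoint in $[-6,6]^2$.

*Proof.* Suppose there is no such oblique edge. After reflections, the flat edge $oa$ points right and the steep edge $ob$ points up. By (i), every flat or steep edge has length greater than 70.

Let $Q$ be the closed triangle bounded by $oa$, $ob$ and the line $x+y=5$. Then $Q\subset[-6\varepsilon,6]^2$. By (i), distinct points of $P\cap Q$ differ by more than $1/14$ in each coordinate. In particular, all of them except $o$ lie in the open first quadrant.

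Since $T$ is plane, the following holds.

> $(\dagger)$ Start at a point of $Q$ not on $oa$ or $ob$, and follow an edge of $T$ in a direction in which $x+y$ does not increase. Then the edge ends without leaving $Q$.

An edge at a point of $(P\cap Q)\setminus\{o\}$ is flat or steep, so it is too long to fit in $Q$. By $(\dagger)$, it must point right or up.

Let $u_1,u_2,u_3$ be the points given by (ii) in the first quadrant. Their coordinates lie between $1/10$ and $5$. So each segment $ou_i$ is oblique and, apart from $o$, lies in the interior of $Q$.

We claim that no edge of $T$ meets the open segment $ou_i$. Suppose an edge meets it at $z$. By $(\dagger)$, this edge has an endpoint $q\in Q$. We have $q\notin\{o,u_i\}$, since otherwise the edge would be oblique. So the edge points right or up from $q$, and
$$q_x<z_x+7\varepsilon,\qquad q_y<z_y+7\varepsilon.$$
Both coordinates of $z$ are smaller than those of $u_i$. The coordinates of $q$ and $u_i$ differ by more than $1/14>7\varepsilon$. Hence both coordinates of $q$ are smaller than those of $u_i$. This puts $q$ in the rectangle excluded by (ii), and proves the claim.

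There is no oblique edge at $o$, so the three open segments $ou_i$ lie in one face $F$. Each $u_i$ is a vertex of $F$. All edges at $u_i$ point right or up, so the angle of $F$ at $u_i$ is at least $3\pi/2-2\varepsilon$.

By the angle-sum formula, the reflex angles $\theta$ of a pseudo-triangle satisfy $\sum(\theta-\pi)<\pi$. But $u_1,u_2,u_3$ contribute at least $3(\pi/2-2\varepsilon)>\pi$ to this sum, a contradiction. ∎

### The point set

Let $\varphi=(1+\sqrt5)/2$, $\psi=-1/\varphi$ and $\lambda=\varphi^2$. Consider the lattice
$$\Lambda=\{(a+b\varphi,\ a+b\psi):a,b\in\mathbb Z\}.$$
It has three useful properties.

1. Every nonzero vector $(x,y)\in\Lambda$ has $|xy|=|a^2+ab-b^2|\ge1$.
2. The map $\operatorname{diag}(\varphi,\psi)$ is an automorphism of $\Lambda$. Hence so is its square $A=\operatorname{diag}(\lambda,\lambda^{-1})$.
3. Each open quadrant contains three of the vectors $\pm(\varphi^j,\psi^j)$, $-2\le j\le3$. These satisfy $|x|+|y|<5$ and $|xy|=1$. By property 1, the open rectangles they span with the origin contain no lattice point.

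For a positive integer $J$, put $R=\lambda^J$. Define the *patch* $\Lambda\cap[-6R,6R]^2$ and its *core* $\Lambda\cap[-R,R]^2$. Both have $\Theta(R^2)$ points. Choose the largest $J$ for which the patch has $N\le c-1$ points. Then $J=\Theta(\log c)$, and $J\ge10$ if $c_0$ is large enough.

Take $\lfloor k/N\rfloor$ copies of the patch and $k\bmod N$ single points. Translate the $i$th of these clusters to $(Ci,Ci^2)$, with $C$ very large. Surround them by a much larger convex $h$-gon, chosen so that its vertices are far from each other and from the clusters in both coordinates.

The set has $h$ hull vertices and $k$ interior points, of which $\Omega(k)$ are core points. It satisfies (i). Each cluster can be separated by a line from all the other clusters. So every convex layer after the first removes a point from each nonempty cluster, and there are at most $N+1\le c$ layers.

For a core point $o$ and an integer $t$ with $|t|\le J-5$, define the *$(o,t)$-coordinates* by $z\mapsto A^t(z-o)$. This affine map preserves pseudo-triangulations and condition (i). Condition (ii) holds in these coordinates by properties 2 and 3, since the required points lie in the patch of $o$.

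The lattice vectors $w=(R,1/R)$ and $w'=(1/R,R)$ are primitive, by property 1. So the segments from $o$ to $o+w$, over all core points $o$, form a plane graph $G$ of maximum degree at most two. Define $G'$ in the same way using $w'$. Since $\lambda^{10}>10^4$, the edges of $G$ are flat and those of $G'$ are steep in all $(o,t)$-coordinates.

All these properties survive a sufficiently small perturbation. For the empty rectangles, note that all $x$-coordinates are distinct, as are all $y$-coordinates. Perturb the set into general position. Now $G$ and $G'$ are pointed, so they extend to ppts $T$ and $T'$.

### Counting edges

Let $T=T_0,\dots,T_m=T'$ be any flip sequence. Fix $(o,t)$ and work in $(o,t)$-coordinates. We claim that some $T_i$ has an oblique edge with an endpoint in $[-6,6]^2$.

This is clear if $o$ ever has an oblique edge. Otherwise, let $T_i$ be the last graph with a flat edge at $o$. If $i=m$, it also has a steep edge at $o$, from $G'$. If $i<m$, all edges at $o$ in $T_{i+1}$ are steep. One of them belongs to $T_i$, because degrees are at least two and a flip adds at most one edge. In both cases Lemma 14 proves the claim.

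Charge $(o,t)$ to such an oblique edge. Increasing $t$ by one divides slopes by $\lambda^2$, so a fixed edge is oblique for only $O(1)$ values of $t$. For each such $t$, the points $o$ that can charge the edge lie, after applying $A^t$, in two squares of side 12. By (i), these squares contain $O(1)$ points. So each edge is charged $O(1)$ times.

There are $\Omega(k\log c)$ pairs $(o,t)$. Hence at least $\alpha k\log c$ distinct edges occur in the sequence, for an absolute constant $\alpha>0$. Fewer than $2n$ of them belong to $T_0$, and each flip adds at most one. Therefore $m\ge\alpha k\log c-2n$. ∎

## 7. Proof of Corollary 4

We first show that
$$D(P)=O(n+k\log(c+1)). \tag{4}$$
Take two pseudo-triangulations of a set $S$, initially $S=P$. Suppose $|S|>3$ and at least half of the points of $S$ belong to $H$. The degrees in the two graphs sum to less than $12|S|$, so some $v\in S\cap H$ has combined degree at most 24.

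Flip all internal edges at $v$ in both graphs. By Lemma 5, $v$ then has degree two in both. By (F1), removing $v$ leaves two pseudo-triangulations of $S\setminus\{v\}$. Their flips remain valid when $v$ and its two edges are restored.

Repeating this takes $O(n)$ flips and leaves at most $\max(3,2k)$ points. A subset of $P$ has at most $c$ convex layers, so the bound of [3] gives (4).

The upper bound in the corollary follows from (4) and Theorem 2. For the lower bound, Theorem 2 gives $L(P)=\Omega(n\log n/\log(k+2))$ for every $P$, and in particular $L(P)=\Omega(n)$. If $c<c_0$, this already dominates $k\log(c+1)$. If $c\ge c_0$, the sets of Theorem 3 satisfy $L(P)+2n\ge\alpha k\log c$, so they also have $L(P)=\Omega(k\log(c+1))$. ∎
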